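\documentclass[twocolumn,amsmath,amssymb,aps]{revtex4}

\begin{document}

\title{Power-Law Slopes and Temporal Multiscaling of Hele-Shaw Interfaces\\ with Columnar Quenched Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the statistics of large slopes for an oil--air front that invades a Hele--Shaw cell with random tracks. The front is modeled by flat menisci joined by pinned walls, and the Darcy flow is treated in the limit of long fingers. The disorder is bounded and uncorrelated, but the flow generates a power law: the fraction of slopes larger than $y$ decays as $t/y^{2}$, up to a subpolynomial factor. The corresponding truncated second moment is obtained with its exact prefactor. Moments of order $q>2$ therefore scale with exponents of their own. Without injection they increase with the lateral size as $L^{1/2-1/q}$. With injection they grow as $t^{1/q}$, while lower moments grow as $t^{1/2}$, so that no single growth exponent exists. The results hold at any gap contrast, for fronts prepared by a previous steady injection. We also prove that the long-finger equations are the limit of the two-dimensional flow problem.
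\end{abstract}

\maketitle

\section{Introduction}

Many rough interfaces do not follow the dynamic scaling of Family and Vicsek \cite{FV}. Their local fluctuations keep growing with time or with system size \cite{LRC}, and different moments of the height differences scale with different exponents \cite{Krug}. These features are commonly attributed to a broad distribution of slopes \cite{Asikainen}, which leaves the question of where that distribution comes from.

Soriano, Ort\'{\i}n and Hern\'andez-Machado \cite{SOH} found all these features in a Hele--Shaw cell whose gap is modulated by random copper tracks (see also Ref.~\cite{PRL}). They measured $\beta\simeq0.5$, $\beta^*\simeq0.25$ and $\alpha_{loc}\simeq0.5$, observed multiscaling, and fitted the slope histograms to L\'evy laws. At the strongest disorder the local and global growth exponents coincided, and they concluded that scaling is absent there.

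Existing theories of this experiment do not derive a power law for the slopes. The linearized flow equations give a super-rough front \cite{PC,Pradas}. Pradas, Hern\'andez-Machado and Rodr\'{\i}guez \cite{Pradas} reproduced the measured exponents with a phase-field simulation. They also found a state with $\beta=\beta^*=1/2$ at high contrast, which they described as decoupled. Their analytical account of the varying exponents assumes a power-law distribution of couplings. Bernard, Le Doussal, Rosso and Texier \cite{BLRT} analyzed an elastic line with such couplings, and showed that rare jumps give local exponents $1/q$ together with a single growth exponent. In that model, as in the deposition model of Ref.~\cite{Marquis}, the power law is an input. Broad slope distributions are also known to arise from percolation \cite{Asikainen} and from a height-dependent diffusivity with annealed noise \cite{SPME}. The Hele--Shaw experiment has none of these ingredients.

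The aim of this paper is to obtain the slope distribution from Darcy's law and the two-valued disorder of the experiment. We prove, in the limit of long fingers, that the tail is a power law of index two, and we determine the growth of every moment. To our knowledge these results are new. They show that the state with $\beta=\beta^*=1/2$ does have a nontrivial scaling, which the second moment does not detect.

Section~\ref{S:ansatz} fixes the scaling notation. Section~\ref{S:model} introduces the model, and Sec.~\ref{S:disorder} collects the properties of the disorder that we need. The results are stated and proved in Sec.~\ref{S:results}. Section~\ref{S:conclusions} compares them with experiment and discusses their limits.

\section{Scaling ansatzs}\label{S:ansatz}

Let $h(x,t)$ be the height measured from its mean, in a system of size $L$. Global and local fluctuations of order $q$ are measured by
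\begin{align}
W_q&=\langle|h|^q\rangle^{1/q},\\
C_q(l)&=\Big[\frac1L\int_0^L|h(x+l)-h(x)|^q\,dx\Big]^{1/q}.
\end{align}
We write $W=W_2$, and define growth exponents by $W_q\sim t^{\beta_q}$ and, at fixed small $l$, $C_q\sim t^{\beta_q^*}$. The anomalous scaling ansatz with multiscaling reads \cite{Krug,LRC,BLRT}
\begin{equation}\label{ansatz}
C_q(l)\sim
\begin{cases}
l^{\alpha_q}\,\xi^{\alpha-\alpha_q}, & l\ll\xi,\\
\xi^{\alpha}, & l\gg\xi,
\end{cases}
\qquad \xi\sim t^{1/z}.
\end{equation}
It allows the local exponents $\alpha_q$ to depend on $q$. The global exponent $\beta_q=\alpha/z$ is the same for all $q$.

A distribution has a tail of index $\nu$ if the probability of exceeding $y$ is $y^{-\nu+o(1)}$. The L\'evy range is $0<\nu<2$.

\section{Model setup and procedure}\label{S:model}

\subsection{Cell and terraces}

The cell is periodic in $x$ and consists of $N$ strips of width $a$, so that $L=Na$. Each strip independently carries a copper track of thickness $d$, with probability $f\in(0,1)$. Its gap $b_j$ is then $b-d$, and otherwise it is $b$. The oil has viscosity $\mu$ and surface tension $\sigma$, and the viscosity of the air is neglected. Strip $j$ has cross section $m_j=ab_j$ and conductance $k_j=ab_j^3/12\mu$.

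We use the suction $\psi=p_{air}-p-2\sigma/b$. Its capillary value $c_j$ is $0$ on bare strips and
\begin{equation}
\Delta=\frac{2\sigma}{b-d}-\frac{2\sigma}{b}
\end{equation}
on copper. We set $M=\sum_j m_j$, $K=\sum_j k_j$ and
\begin{equation}
\kappa=\frac KM,\qquad B=\frac{b^2\Delta}{12\mu},\qquad \chi=\frac b{b-d}.
\end{equation}
Then $B/\chi^2\le\kappa\Delta\le B$. The injection rate is $Q=vM$.

The front is a staircase with heights $h_j$. Its lateral walls are pinned at the edges of the strips and cost an energy $\Gamma>0$ per unit length. The force balance on the meniscus of strip $j$ gives it a suction $u_j$ with
\begin{equation}\label{force}
m_ju_j=m_jc_j+\Gamma(\zeta_j-\zeta_{j-1}),\qquad|\zeta_j|\le1,
\end{equation}
where $\zeta_j={\rm sgn}(h_{j+1}-h_j)$ wherever there is a wall.

In the fronts that we study, $h$ steps up or down exactly where $u$ does. Equation~(\ref{force}) is then the optimality condition for the strictly convex functional
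\begin{equation}
\tfrac12\sum_jm_j(u_j-c_j)^2+\Gamma\sum_j|u_{j+1}-u_j| ,
\end{equation}
which is that of total variation denoising \cite{ROF}. It fixes $u$ uniquely from the pattern, with $0\le u_j\le\Delta$.

A \emph{terrace} is a maximal run of strips with equal $u$. Terraces play the role of the effective channels of Ref.~\cite{Pradas}. At strong contrast each track and each bare channel is one terrace. At weaker contrast the tension $\Gamma$ couples many of them into one. Distinct terraces can have equal suctions only because the strips are perfectly identical. We split such ties by an arbitrarily small perturbation of $u$. From now on the index $i$ labels terraces, and $m_i$ and $k_i$ are summed over their strips.

In our model each terrace moves as one flat meniscus. In the oil,
\begin{equation}\label{darcy}
\nabla\cdot\big(b(x)^3\nabla\psi\big)=0 .
\end{equation}
On meniscus $i$ we have $\psi=u_i$. No flux crosses the walls, and a total flux $Q$ enters far upstream. If $I_i$ is the flux through meniscus $i$, then in the frame moving at velocity $v$
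\begin{equation}\label{piston}
m_i\dot h_i=I_i-vm_i .
\end{equation}

We write $\langle\cdot\rangle$ and $\langle\cdot\rangle_k$ for averages over strips with weights $m_j/M$ and $k_j/K$. Both weights are within a factor $\chi^3$ of $1/N$. The mean $\langle h\rangle$ is conserved and is set to zero.

\subsection{Long fingers}

The suctions define a tree, known as their Cartesian tree \cite{Vuillemin}. Its root $r$ is the terrace of lowest suction. For $i\ne r$, the \emph{branch} $A_i$ is the largest interval containing $i$ on which $u\ge u_i$. The parent $p(i)$ is the terrace of larger suction among those that flank $A_i$. Thus $A_i$ consists of $i$ and its descendants. Let $M_i$ and $K_i$ be its total cross section and conductance.

We call a front \emph{ordered} if
\begin{equation}
\ell_i=h_i-h_{p(i)}>0\qquad\text{for all }i\ne r .
\end{equation}
Of two adjacent terraces one descends from the other, so an ordered front steps up or down where $u$ does, as required above. The oil then fills a stem $y<h_r$ and the rectangles $A_i\times(h_{p(i)},h_i)$.

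When these rectangles are long, the suction in each one is linear in $y$. The flux through rectangle $i$ is
\begin{equation}
J_i=K_i\,\frac{u_i-u_{p(i)}}{\ell_i}>0 ,
\end{equation}
and Eq.~(\ref{piston}) becomes
\begin{equation}\label{tree}
m_i\dot h_i=G_i-\sum_{c:\,p(c)=i}G_c ,
\end{equation}
with $G_i=J_i-vM_i$ and $G_r=0$. Section~\ref{S:2D} proves this reduction. Network equations of this type are used for bundles of interacting capillaries \cite{Dong,Ashraf}. Our concern is their statistics for a large random pattern.

Equation~(\ref{tree}) has the form $m_i\dot h_i=-\partial E/\partial h_i$, with
\begin{equation}\label{E}
E=\sum_{i\ne r}\big[vM_i\ell_i-K_i(u_i-u_{p(i)})\ln\ell_i\big]
\end{equation}
on ordered fronts and $E=+\infty$ elsewhere. This function is convex and lower semicontinuous. The gradient flow of such a function has a unique global solution from every point in the closure of its domain, and the solution lies in the domain for $t>0$ \cite{Brezis}. Hence ordered fronts stay ordered. The flat front $h=0$ is also an admissible initial condition, and it becomes ordered at once.

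There is also a comparison principle. Let $h$ and $\tilde h$ be two solutions, and let $h_i-\tilde h_i$ be largest at $i$. Then $\ell_i\ge\tilde\ell_i$, and $\ell_c\le\tilde\ell_c$ for the children of $i$. So $h_i-\tilde h_i$ is not increasing at that instant, and $\max(h-\tilde h)$ never increases.

\subsection{Initial condition}

Steady injection at a velocity $v_0$ gives the ordered front
\begin{equation}\label{steady}
\ell_i=\frac{K_i(u_i-u_{p(i)})}{v_0M_i} .
\end{equation}
Its total extent is at most $B/v_0$, since $K_i/M_i\le B/\Delta$. At $t=0$ we lower the velocity to $v\ge0$. For $v=0$ this is the procedure of Ref.~\cite{SOH}, where the pump is stopped after a fast injection.

By comparison, the resulting solution stays within $B/v_0$ of the solution of Eq.~(\ref{tree}) that starts flat. For $t\gg B/v_0^2$ this is negligible against $\sqrt{Bt}$, the smallest height that appears in our results. We therefore study the solution that starts flat.

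\section{Treatment of the disorder}\label{S:disorder}

Low suctions occur in exponentially rare wide channels, as in a Lifshitz tail \cite{Lifshitz}. The lowest suction among $n$ strips is close to
\begin{equation}\label{lambda}
\lambda(n)=\frac{\lambda_0}{\ln n},\qquad\lambda_0=\frac{2\Gamma}{ab}\ln\frac1{1-f}.
\end{equation}
The constants $C$ and $c$ below depend only on $f$, $\chi$ and $\Gamma/ab\Delta$, unless stated otherwise. Thresholds $n_0$ may depend in addition on the small parameter of the statement.

\medskip\noindent\textbf{Lemma.} \emph{For $0<\varepsilon\le1/4$ there is $n_0$ such that, for each $N\ge n_0$, the following hold with probability at least $1-\varepsilon$, simultaneously for all $n_0\le n\le N$.}

(a) \emph{The fraction of strips with $u\le(1-\varepsilon)\lambda(n)$ is at most $n^{-1-\varepsilon/2}$.}

(b) \emph{All but a fraction $1/n$ of the strips are within $n^{1-\varepsilon/4}$ strips of one with $u\le(1+\varepsilon)\lambda(n)$.}

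(c) \emph{All but a fraction $n^{-2}$ of the strips are within $(\ln n)^2$ strips of a terrace that is a local maximum of $u$.}

\medskip\noindent\emph{Proof.} For a level $s$, let $l_s=2\Gamma/abs$, so that $(1-f)^{l_s}=e^{-\lambda_0/s}$.

For (a), sum Eq.~(\ref{force}) over a component of $\{u\le s\}$. The terms in $\zeta$ add up to $2\Gamma$. The component therefore has at least $l_s$ strips, and its copper fraction is at most $x=\chi s/\Delta$. Both conclusions also hold if the component is the whole cell, since $N\ge l_s$ at the levels considered.

A given run of $l$ strips has so little copper with probability at most $e^{lH(x)}(1-f)^{l(1-x)}$. Here $H$ is the binary entropy, which tends to zero with $s$. Sum over $l\ge l_s$ and over the $l$ positions of the run. A given strip then has $u\le s$ with probability at most $e^{-(1-o(1))\lambda_0/s}$. For $s=(1-\varepsilon)\lambda(n)$ and large $n$, this is below $n^{-1-\varepsilon}$.

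For (b), Eq.~(\ref{force}) shows that any run of $\lceil l_s\rceil$ bare strips contains one with $u\le s$. For $s=(1+\varepsilon)\lambda(n)$, a block of this length is bare with probability at least $(1-f)n^{-1/(1+\varepsilon)}$. Disjoint blocks are independent. So $n^{1-\varepsilon/4}$ consecutive strips contain no such block with probability at most $\exp(-n^{\varepsilon/4})$.

For (c), take three consecutive runs, bare, copper and bare, each of a fixed length larger than $4\Gamma/a(b-d)\Delta$. By Eq.~(\ref{force}), the mean of $u$ is above $\Delta/2$ on the middle run and below $\Delta/2$ on the other two. The block thus contains a local maximum. Hence $(\ln n)^2$ consecutive strips contain none with probability at most $e^{-c(\ln n)^2}$.

Finally, apply Markov's inequality on each range $2^k\le n\le2^{k+1}$, with the most demanding thresholds of that range. Since $\lambda(2n)/\lambda(n)\to1$, the estimates above leave room for this and for the splitting of ties. The failure probabilities are $O(2^{-k\varepsilon/2})$, and their sum is below $\varepsilon$ when $n_0$ is large. \hfill$\square$

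\section{Results and analysis}\label{S:results}

We measure a height $y$ by the dimensionless number $n$, and define a cutoff $n_*$:
\begin{equation}\label{nstar}
y=\sqrt{nBt},\qquad n_*=\min\Big(N,\frac{B}{v^2t}\Big).
\end{equation}
For $v=0$, $n_*=N$. The growth regime is $n_*\gg1$.

The mechanism can be seen heuristically. An air finger that is the deepest among $n$ strips expels oil at a rate of order $y/t$. That oil flows through about $n$ strips in parallel over a length $y$. Hence $y^2\sim n\kappa t\,\delta\psi$, where $\delta\psi$ is the suction difference that drives it. By Eq.~(\ref{lambda}), $\delta\psi$ depends only logarithmically on $n$. Fingers of depth $y$ should then have a density $1/n\sim t/y^2$. We now prove this.

\subsection{Exact relations}

\subsubsection{Interfacial width}

For any function $g$, summation by parts in Eq.~(\ref{tree}) gives
\begin{equation}\label{parts}
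\sum_im_ig(h_i)\dot h_i=\sum_{i\ne r}G_i\,[g(h_i)-g(h_{p(i)})].
\end{equation}
Take $g(h)=h$. Summing along lines of ancestors gives $\sum_iJ_i\ell_i=K(\langle u\rangle_k-u_r)$ and $\sum_iM_i\ell_i=M|h_r|$. With an overbar for the time average over $(0,t)$, we obtain
\begin{equation}\label{W}
W^2=2\kappa t\,\big(\langle u\rangle_k-\psi_\infty\big)\le2Bt ,
\end{equation}
where
\begin{equation}
\psi_\infty=u_r+\frac v\kappa\,\overline{|h_r|} .
\end{equation}

\subsubsection{Extreme heights}

The heights obey
\begin{equation}\label{extreme}
h_i\le2\sqrt{Bt},\qquad|h_i|\le C\sqrt{n_*Bt},
\end{equation}
the second bound being used for $n_*\ge1$.

For the first bound, let $\omega_i=(u_i-u_r)/\Delta$ and $Z_i=2\sqrt{\omega_iBt}$. Evaluated on $Z$, the fluxes are
\begin{equation*}
J_i=\frac{K_i\Delta\,(\sqrt{\omega_i}+\sqrt{\omega_{p(i)}})}{2\sqrt{Bt}} .
\end{equation*}
Hence, for $i\ne r$,
\begin{equation*}
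J_i-\sum_cJ_c\le k_i\Delta\sqrt{\omega_i/Bt}\le m_i\dot Z_i .
\end{equation*}
So $Z$ is a supersolution away from the root, while $h_r\le0=Z_r$. The comparison argument gives $h\le Z$.

For the second bound, Eq.~(\ref{W}) gives $|h_i|\le\sqrt{2\chi NBt}$. If $v>0$, comparison with translates of the steady front at velocity $v$ also gives $|h_i|\le B/v$.

We also note that a local maximum of $u$ has no children. It therefore obeys $h_i\ge-vt$.

\subsubsection{Suction at a given depth}

Let $\psi_j(y)$ be the suction in strip $j$. It interpolates linearly between the points $(h_i,u_i)$ along the line of ancestors of $j$. We extend it by $u_r$ below $h_r$ and by $u_j$ above $h_j$. It is nondecreasing, with slope $J_i/K_i$ in rectangle $i$.

Write $x_-=\max(-x,0)$ and
\begin{equation}
\Phi(y,t)=\frac{\langle(h+y)_-^2\rangle}{2\kappa t}.
\end{equation}
Take $g(h)=-(h+y)_-$ in Eq.~(\ref{parts}). The bracket there becomes the length of rectangle $i$ that lies below $-y$. The same two sums along lines of ancestors give
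\begin{align*}
\tfrac12\partial_t\langle(h+y)_-^2\rangle={}&\kappa\big[\langle\psi(-y)\rangle_k-u_r\big]\\
&-v\big[(h_r+y)_--\langle(h+y)_-\rangle\big].
\end{align*}
For $n\ge2$ we have $\langle(h+y)_-\rangle\le W\le y$. Also $0\le|h_r|-(h_r+y)_-\le y$. Integrating in time,
\begin{equation}\label{Phi}
\Phi=\overline{\langle\psi(-y)\rangle_k}-\psi_\infty+R,\qquad0\le R\le\frac{2vy}\kappa .
\end{equation}

\subsubsection{Flux across an isobar}

Fix $s\ge u_r$, and let $\rho(s)$ be the $\langle\cdot\rangle$-weight of the set $\{u\le s\}$. The branches with $u_{p(i)}\le s<u_i$ partition the complement of this set. Let ${\cal J}(s)$ be the sum of their fluxes $J_i$. Summing Eq.~(\ref{tree}) over these branches,
\begin{equation*}
{\cal J}(s)=vM[1-\rho(s)]-\frac d{dt}\sum_{u_j\le s}m_jh_j .
\end{equation*}
The Cauchy--Schwarz inequality and Eq.~(\ref{W}) then give $\overline{{\cal J}(s)}/M\le v+\sqrt{2B\rho(s)/t}$.

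For $u_r\le s_1<s_2$, define
\begin{equation*}
D_j=\int_{s_1<\psi_j<s_2}(\partial_y\psi_j)^2\,dy .
\end{equation*}
Changing variables from $y$ to $\psi_j$ gives $K\langle D\rangle_k=\int_{s_1}^{s_2}{\cal J}(s)\,ds$. Therefore
\begin{equation}\label{D}
\overline{\langle D\rangle_k}\le\frac{s_2-s_1}{\kappa}\Big[v+\sqrt{2B\rho(s_2)/t}\Big].
\end{equation}
On the other hand, if $\psi_j$ rises from $s_1$ to $s_2$ within a length $\ell$, then
\begin{equation}\label{CS}
D_j\ge(s_2-s_1)^2/\ell .
\end{equation}

\subsection{Truncated second moment}

\noindent\textbf{Theorem 1.} \emph{For every $\varepsilon>0$ there is $n_0$ such that, for each $N\ge n_0$, the following holds with probability at least $1-\varepsilon$. For all $v\ge0$, $t>0$ and $n_0\le n\le n_*$,}
\begin{equation}\label{main}
\bigg|\frac{\langle(h+y)_-^2\rangle}{2\kappa t}-\Big(\frac{\lambda_0}{\ln n}-\frac{\lambda_0}{\ln n_*}\Big)\bigg|\le\varepsilon\,\frac{\lambda_0}{\ln n}.
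\end{equation}
\emph{Moreover, $|\psi_\infty-\lambda(n_*)|\le\varepsilon\lambda(n_*)$ in Eq.~(\ref{W}).}

\medskip\noindent\emph{Proof.} Take a pattern that satisfies the Lemma. We enlarge $n_0$ as needed. It suffices to obtain errors $O(\varepsilon)$ with an absolute constant.

We first assume $n\le n_*^{1-\varepsilon}$. Then
\begin{equation}\label{vy}
vy\le B\sqrt{n/n_*}\le Bn^{-\varepsilon/2},
\end{equation}
so that $R\le\varepsilon\lambda(n)$ in Eq.~(\ref{Phi}).

\emph{Step 1: upper bound on the suction.} At any time up to $t$, Eq.~(\ref{W}) shows that at most a fraction $C/n$ of the strips have $h\le-y$. At most a fraction $Cn^{-\varepsilon/4}$ are within $n^{1-\varepsilon/4}$ strips of one of these.

Consider any other strip $j$ that is not an exception in (b). It is joined to a strip $j'$ with $u_{j'}\le(1+\varepsilon)\lambda(n)$ by an interval on which $h>-y$. The lowest terrace of this interval is a common ancestor of $j$ and $j'$, or one of them, and it lies above $-y$. So $\psi_j(-y)=\psi_{j'}(-y)\le u_{j'}$.

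On the remaining strips we use $\psi\le\Delta$. It follows that
\begin{equation}\label{up}
\langle\psi(-y)\rangle_k\le(1+2\varepsilon)\lambda(n).
\end{equation}

\emph{Step 2: lower bound on the suction.} Let $s_1=(1-2\varepsilon)\lambda(n)$ and $s_2=(1-\varepsilon)\lambda(n)$. If $s_1<u_r$, then $\psi_j>s_1$ everywhere.

Otherwise, consider a strip with $u_j>s_2$ and $\psi_j(-y)<s_1$. Its suction rises from $s_1$ to $s_2$ between $-y$ and $h_j$. Since $h_j\le2\sqrt{Bt}\le y$, Eq.~(\ref{CS}) gives $D_j\ge(s_2-s_1)^2/2y$. By (a), $\rho(s_2)\le Cn^{-1-\varepsilon/2}$. Equations~(\ref{D}) and (\ref{vy}) then bound the time-averaged weight of such strips by
\begin{equation*}
\frac{2y\big[v+\sqrt{2B\rho(s_2)/t}\big]}{\kappa(s_2-s_1)}\le\frac{C\Delta\,n^{-\varepsilon/4}}{\varepsilon\lambda(n)}\le\varepsilon .
\end{equation*}
The strips with $u_j\le s_2$ also have weight at most $\varepsilon$. In both cases,
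\begin{equation}\label{low}
\overline{\langle\psi(-y)\rangle_k}\ge(1-4\varepsilon)\lambda(n).
\end{equation}

Equations~(\ref{Phi}), (\ref{up}) and (\ref{low}) give
\begin{equation}\label{almost}
\Phi=[1+O(\varepsilon)]\lambda(n)-\psi_\infty .
\end{equation}

\emph{Step 3: the value of $\psi_\infty$.} Since $\Phi\ge0$, Eq.~(\ref{almost}) at $n=n_*^{1-\varepsilon}$ gives $\psi_\infty\le[1+O(\varepsilon)]\lambda(n_*)$.

For the lower bound, let $s_2=(1-\varepsilon)\lambda(n_*)$. If $u_r\ge s_2$, there is nothing to prove. This is the case when $n_*=N$, because the fraction in (a) is then less than $1/N$.

Otherwise $v=\sqrt{B/n_*t}$, and we take $s_1=u_r$. Every strip with $u_j>s_2$ rises from $s_1$ to $s_2$ within the length $\ell=|h_r|+2\sqrt{Bt}$. By (a), these strips have weight at least $1-C/n_*$. Average $s_2-u_r\le\sqrt{\ell D_j}$ over them and over time. The Cauchy--Schwarz inequality and Eq.~(\ref{D}) give
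\begin{equation*}
\Big(1-\frac C{n_*}\Big)^2(s_2-u_r)\le\frac{v\bar\ell}\kappa\,\big(1+Cn_*^{-\varepsilon/4}\big).
\end{equation*}
Here $v\bar\ell/\kappa=\psi_\infty-u_r+2B/(\kappa\sqrt{n_*})$. Hence
\begin{equation*}
\psi_\infty\ge s_2-C\Delta n_*^{-\varepsilon/4}\ge(1-2\varepsilon)\lambda(n_*).
\end{equation*}

This proves the theorem for $n\le n_*^{1-\varepsilon}$. For larger $n$, note that $\Phi$ is nonnegative and decreases with $y$. Both $\Phi$ and $\lambda(n)-\lambda(n_*)$ are then $O(\varepsilon)\lambda(n_*)$. \hfill$\square$

\subsection{Statistical distribution of slopes}

Let $P_h(y)$ be the fraction of strips with $h_j<-y$. Let $P_s(y)$ be the fraction of strip edges with $|h_{j+1}-h_j|>y$.

\medskip\noindent\textbf{Theorem 2.} \emph{For $0<\eta<1$ there is $n_0$ such that, for each $N\ge n_0$, the following holds with probability at least $1-\eta$. For all $v\ge0$, $t>0$ and $n_0\le n\le n_*^{1-\eta}$, both $P=P_h$ and $P=P_s$ satisfy}
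\begin{equation}\label{tail}
\Big(\frac{Bt}{y^2}\Big)^{1+\eta}\le P(y)\le C\,\frac{Bt}{y^2}.
\end{equation}

\noindent\emph{Proof.} The upper bound on $P_h$ follows from Eq.~(\ref{W}). By Eq.~(\ref{extreme}), the lower side of a jump larger than $y$ lies below $-y/2$ when $n\ge16$. This gives the upper bound on $P_s$.

For the lower bound on $P_h$, let $y'$ correspond to $n'=n^{1+\eta/2}\le n_*$. Then $\lambda(n)-\lambda(n')\ge\eta\lambda(n)/3$. Theorem 1 with $\varepsilon\le\eta/12$ gives
\begin{equation*}
\langle(h+y)_-^2-(h+y')_-^2\rangle\ge\kappa t\,\eta\lambda(n)/3 .
\end{equation*}
The quantity being averaged vanishes unless $h<-y$, and it is at most $2y'|h|$. So the left side is at most $Cy'W\sqrt{P_h(y)}$. Therefore
\begin{equation*}
P_h(y)\ge c\,\eta^2\,\frac{\lambda(n)^2}{\Delta^2\,n'}\ge n^{-1-\eta}.
\end{equation*}

For the slopes, let $y_1$ correspond to $n_1=n^{1+\eta/4}\le n_*^{1-\eta/4}$. Apply the bound just proved with $\eta/4$ in place of $\eta$. A fraction at least $n_1^{-1-\eta/4}$ of the strips lie below $-y_1$.

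By (c), at least half of them are within $(\ln n_1)^2$ strips of a local maximum of $u$. There $h\ge-vt\ge-\sqrt{Bt}$. Some edge in between therefore has a jump of at least
\begin{equation*}
(y_1-\sqrt{Bt})/(\ln n_1)^2>y .
\end{equation*}
Each edge is counted at most $C(\ln n_1)^2$ times. So $P_s(y)\ge c\,n_1^{-1-\eta/4}/(\ln n_1)^2\ge n^{-1-\eta}$. \hfill$\square$

\medskip
The index is thus exactly two, for every coverage $f$, contrast $\Delta$ and tension $\Gamma$. This is the upper end of the L\'evy range. The logarithms in Eq.~(\ref{main}) are what keep the variance finite.

\subsection{Multiscaling}

For a staircase and $l\le a$ we have $C_q(l)=(l/a)^{1/q}C_q(a)$. This is the jump mechanism for $\alpha_q=1/q$ described in Ref.~\cite{BLRT}. What remains to be found is the amplitude.

\medskip\noindent\textbf{Theorem 3.} \emph{For $0<\eta<1$ and $n_*$ large enough, take a pattern as in Theorem 2, and let $X_q$ be either $W_q$ or $C_q(a)$. For $0<q\le2$, $X_q/\sqrt{Bt}$ lies between two positive constants. For $q>2$,}
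\begin{equation}\label{moments}
c\,n_*^{\frac12-\frac1q-\eta}\le\frac{X_q}{\sqrt{Bt}}\le C\,n_*^{\frac12-\frac1q}.
\end{equation}
\emph{The constants may also depend on $q$ and $\eta$, but not on $N$, $v$ or $t$.}

\medskip\noindent\emph{Proof.} We have $C_q(a)\le CW_q$. For $q\le2$, $W_q\le W$. For $q>2$, $W_q^q\le W^2\max|h|^{q-2}$. The upper bounds follow from Eqs.~(\ref{W}) and (\ref{extreme}).

The lower bounds follow from $X_q^q\ge c\,y^qP(y)$ and Eq.~(\ref{tail}). We take $n=n_0$ for $q\le2$, and $n=n_*^{1-\eta}$ for $q>2$. \hfill$\square$

\subsubsection{Fronts at $Q=0$}

For $v=0$, Eq.~(\ref{tree}) is invariant under $t\to\Lambda^2t$, $h\to\Lambda h$. By uniqueness, the solution that starts flat is
\begin{equation}\label{F}
h_i=\sqrt t\,F_i ,
\end{equation}
with $F$ ordered. By comparison, every ordered solution stays within a bounded distance of it. Since $n_*=N$, for $q>2$ and $l\le a$ we get
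\begin{equation}\label{Q0}
C_q(l)\sim t^{1/2}\,l^{1/q}\,L^{1/2-1/q},
\end{equation}
up to a factor $N^{o(1)}$. Local fluctuations of order $q>2$ depend on the size of the whole system. Those of order $q\le2$ are bounded above and below independently of $L$.

\subsubsection{From $Q=0$ to low injection rates}

For $v>0$, the front obeys Eq.~(\ref{Q0}) until $t\sim B/v^2N$. In the window
\begin{equation}\label{window}
B/v^2N\ll t\ll B/v^2
\end{equation}
the cutoff is $n_*=B/v^2t$. For $q>2$, Theorem 3 gives
\begin{equation}
X_q\sim(Bt)^{1/q}\,(B/v)^{1-2/q},
\end{equation}
up to a factor $n_*^{o(1)}$. The growth exponents are therefore
\begin{equation}\label{beta}
\beta_q=\beta_q^*=\min\Big(\frac12,\frac1q\Big).
\end{equation}
The window (\ref{window}) spans a factor $N$ in time, so it is the asymptotic growth regime of a wide cell.

Equation~(\ref{beta}) cannot be cast in the form (\ref{ansatz}). The deepest fingers have already reached the saturation scale $B/v$, up to subpolynomial factors. High moments grow because such fingers become more numerous. Their spacing, of order $an_*$ to the same accuracy, \emph{decreases} as $1/t$.

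\subsection{Range of validity of the long-finger equations}\label{S:2D}

We now return to the two-dimensional problem (\ref{darcy})--(\ref{piston}). In this subsection the pattern is fixed, and constants may depend on it.

\medskip\noindent\textbf{Theorem 4.} \emph{Let $X(\tau)$ solve Eq.~(\ref{tree}) with velocity $V\ge0$ and ordered $X(0)$. Let $h$ solve Eqs.~(\ref{darcy}) and (\ref{piston}) with $v=\delta V$ and $h(0)=X(0)/\delta$. As $\delta\to0$,}
\begin{equation}
\delta\,h(\tau/\delta^2)=X(\tau)+O(\delta^{1/2}),
\end{equation}
\emph{uniformly on bounded intervals of $\tau$. If $V=0$ and $\delta$ is small enough, $h$ stays ordered for all times, and}
\begin{equation}
h_i(t)=\sqrt t\,F_i+O(t^{1/4})\qquad(t\to\infty).
\end{equation}

\noindent\emph{Proof.} Consider an ordered front with all $\ell_i\ge g\ge a$. For a vector $w$, let $\varphi_w$ minimize $\int(b^3/12\mu)|\nabla\varphi|^2$ over the oil, subject to $\varphi=w_i$ on meniscus $i$. Call the minimum ${\cal D}(w)$, and let ${\cal D}$ also denote the symmetric matrix of this quadratic form.

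No net flux of $\varphi_w$ crosses the stem. Its conductance-weighted mean is thus the same on every horizontal line of the stem, and we call it $\pi\cdot w$. Green's identity gives the fluxes
\begin{equation*}
I={\cal D}u+vM\pi .
\end{equation*}
Stretching each rectangle vertically maps the problem to a fixed domain. So $I$ is a smooth function of the $\ell_i$, and Eq.~(\ref{piston}) is well posed while the front is ordered.

Equation~(\ref{tree}) corresponds to replacing $\pi$ by the unit vector $e_r$, and ${\cal D}$ by
\begin{equation*}
{\cal T}(w)=\sum_{i\ne r}K_i\,(w_i-w_{p(i)})^2/\ell_i .
\end{equation*}
Take the trial function that equals $w_r$ in the stem and is linear in $y$ in each rectangle. It gives ${\cal D}(w)\le{\cal T}(w)\le C|w|^2/g$.

For the converse, apply the Poincar\'e and trace inequalities in the top slab, of height $a$, of each rectangle and of the stem. Since $\varphi_w=w_i$ on meniscus $i$, the $L^2$ norm of $\varphi_w-w_i$ on the whole top side is at most $C\sqrt{{\cal D}(w)}$. That side contains the bottom sides of the children's rectangles. So the conductance-weighted means of $\varphi_w$ on the top and bottom of rectangle $i$ are within $C\sqrt{{\cal D}(w)}$ of $w_i$ and $w_{p(i)}$.

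The energy in the rectangle is at least $K_i/\ell_i$ times the squared difference of these means. The triangle inequality then gives $\sqrt{{\cal T}(w)}\le(1+Cg^{-1/2})\sqrt{{\cal D}(w)}$. The same trace bound controls $\pi\cdot w-w_r$. We conclude that
\begin{equation}\label{err}
\|{\cal D}-{\cal T}\|\le Cg^{-3/2},\qquad|\pi-e_r|\le Cg^{-1/2}.
\end{equation}

Let $X^\delta(\tau)=\delta h(\tau/\delta^2)$, and let $g_\delta$ be its shortest rectangle length. By Eq.~(\ref{err}), $X^\delta$ obeys Eq.~(\ref{tree}) with an error at most
\begin{equation*}
C\delta^{1/2}\big(g_\delta^{-3/2}+Vg_\delta^{-1/2}\big).
\end{equation*}
Since $E$ is convex, $\langle(X^\delta-X)^2\rangle^{1/2}$ is bounded by a constant times the time integral of this error. We use this bound as long as $g_\delta$ is at least half the shortest length of $X$. On a bounded interval it gives $O(\delta^{1/2})$, so for small $\delta$ the condition on $g_\delta$ never fails.

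For $V=0$, $X$ stays within a bounded distance of $\sqrt\tau F$. Its lengths are therefore at least $c\sqrt{1+\tau}$. The same argument gives $|X^\delta-X|\le C\delta^{1/2}(1+\tau)^{1/4}$. For small $\delta$, the condition on $g_\delta$ then holds for all $\tau$, and the last claim follows. \hfill$\square$

\medskip
Slow steady injection provides initial conditions of this kind. On fronts of zero mean, $E$ is strictly convex, and its minimum is the front (\ref{steady}). By Eq.~(\ref{err}), for small $\delta$ the rescaled two-dimensional flow points inward on a small sphere around that minimum. Brouwer's theorem gives an ordered steady front inside the sphere.

\section{Discussion and conclusions}\label{S:conclusions}

Bounded, uncorrelated disorder is enough to produce a power law of slopes in a Hele--Shaw cell. Two facts are responsible. A finger feeds many strips in parallel, which relates its depth to its rarity. And the suction of the rarest channels varies only logarithmically with their density. Together they give the index two in Eq.~(\ref{tail}), the exact amplitude (\ref{main}), the size dependence (\ref{Q0}) and the spectrum (\ref{beta}).

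For $q=2$ we recover $\beta=\beta^*=1/2$, the values reported at the strongest disorder in forced flow in Refs.~\cite{SOH,Pradas}. They were read there as a sign of independent tracks. In the long-finger limit the tracks are not independent, since the higher moments depend on the size of the cell. The spectrum also separates this mechanism from that of Ref.~\cite{BLRT}. Both have $\alpha_q=1/q$ for large $q$, but only here does the global growth exponent depend on $q$.

The results have definite limits. Flat menisci, pinned walls and intact terraces are modeling assumptions, and they exclude the pinch-off seen in some runs of Ref.~\cite{SOH}. The limit of long fingers is taken at fixed $N$, before $N\to\infty$. We have not proved what happens when fingers are shorter than the branches that they feed, and we expect a further cutoff of the tail there. The initial front must be ordered. We do not know whether a two-dimensional front that starts exactly flat selects the ordered solution.

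We also do not reproduce the values $\beta^*\simeq0.25$ and $z\simeq2$ measured at intermediate gaps, or $\beta\simeq0.65$ at $Q=0$. The slope histograms of Ref.~\cite{SOH} were taken at saturation, where our model has heights bounded by $B/v$. The power law found here belongs to the growth regime.

For the parameters of Ref.~\cite{SOH} with $b=0.36$ mm, one finds $\Delta\simeq23$ Pa and $B\simeq5$ mm$^2$/s. At $v=0.04$ mm/s this gives $B/v^2\simeq3\times10^3$ s, comparable to the measured saturation time of about $2\times10^3$ s. That cell has only about $120$ strips, so the logarithmic corrections are large. A test of Eq.~(\ref{beta}) calls for many more strips and slower injection. The simplest signature would be $W_4\sim t^{1/4}$ together with $W_2\sim t^{1/2}$ in the same run.

\end{document}
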